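# Which Harmonics Destabilize a Linearly Stable Lattice Soliton?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An internal mode of negative energy is expected to grow when one of its harmonics falls in the phonon band. We prove this for the twisted mode of the one-dimensional cubic discrete nonlinear Schrödinger (NLS) equation, for harmonics of every order and without assuming the Fermi golden rule. For each $N\ge2$, the $N$-th harmonic lies in the band on a nonempty window of couplings. For all but finitely many couplings in each window, the linearly stable twisted mode is orbitally unstable, and an exact solution leaves it at the rate $|t|^{-1/(2N-2)}$. Between the windows, the internal mode instead continues to exact oscillations of constant amplitude.

## Introduction

The discrete NLS equation
$$i\dot u_n=-C(u_{n+1}-2u_n+u_{n-1})-|u_n|^2u_n \tag{1}$$
models waveguide arrays and condensates in deep optical lattices. Its simplest excited state is the twisted mode, which reduces to $e^{it}(\delta_{n,1}-\delta_{n,0})$ at $C=0$. For small $C$ this state is linearly stable and has one internal mode, of negative energy [2,3].

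Kevrekidis, Pelinovsky and Saxena [1] argued that such a mode grows by radiating. They derived an amplitude equation for the second harmonic by a formal expansion, supported it by simulations, and left higher harmonics for further study. Related formal analyses are [4–6].

Rigorous instability theorems are due to Cuccagna [7] and to Cuccagna and Maeda [8] in the continuum. The closest lattice result is Maeda's [9]. It treats small excited states in a potential, with a nonlinearity that vanishes to seventh order. Two obstacles separate these results from (1). First, their dispersive estimates do not control a cubic term in one dimension. Second, they assume the Fermi golden rule, that is, a nonzero radiation amplitude. That condition can be arranged by varying the nonlinearity [10]. For NLS ground states on the line it has been checked at second order [11]. At third order it is known outside a discrete set of exponents, under a spectral assumption, and the fourth-order analogue is conjectured in the same paper [12].

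Here we remove both obstacles for the twisted mode. Theorem 1 justifies the amplitude equation of [1] on the cubic lattice and extends it to every harmonic. Theorem 2 verifies all its hypotheses, including the golden rule at every order, apart from finitely many couplings per window.

There are two new ingredients. One is a sup-norm bound on the radiation, obtained from a difference operator adapted to the slowly changing wavenumber. The other is a continuation of the radiation amplitude *out of the resonant window* to $C\to0$, where it can be computed exactly. Our polynomial ansatz follows the refined profiles of Cuccagna and Maeda [12], who also use analyticity in a parameter. Its outgoing tails are those of [1,4].

## Theoretical Formulation

Put $\varepsilon=C/(1+2C)$ and $(Tu)_n=u_{n+1}+u_{n-1}$. Replacing $u(t)$ by $e^{it}\sqrt{1+2C}\,u((1+2C)t)$ turns (1) into
$$i\dot u=(1-\varepsilon T)u-\mathcal N(u),\qquad \mathcal N(u)=|u|^2u. \tag{2}$$
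The phonon band is the range of $E(k)=1-2\varepsilon\cos k$. We write $\|\cdot\|$ for the $\ell^2$ norm, $\langle u,v\rangle=\sum\bar u_nv_n$, and $\ell^2_\sigma$ for the space with norm $\|(1+|n|)^\sigma u\|$. *Localized* means exponentially decaying in $n$.

Let $\phi$ be a real localized equilibrium of (2). Its spectral problem is $H\psi=\nu\sigma_3\psi$, where $\sigma_3={\rm diag}(1,-1)$ and
$$H=\begin{pmatrix}1-\varepsilon T-2\phi^2&-\phi^2\\-\phi^2&1-\varepsilon T-2\phi^2\end{pmatrix}.$$
Let $d_n={\rm dist}(n,\{0,1\})$. For $\nu=E(k)$ with $0<k<\pi$, call $\psi$ *outgoing* if it is localized up to a term $(h^\pm e^{ikd_n},0)$. The sign is $+$ for $n\ge1$ and $-$ for $n\le0$. We assume the following.

- **(S1)** Besides the bands $\pm[1-2\varepsilon,1+2\varepsilon]$, the spectrum of $\sigma_3H$ consists of $0$, with a single Jordan block of size two, and simple eigenvalues $\pm\Omega$ with $0<\Omega<1-2\varepsilon$. The real eigenvector $(a_1,b_1)$ for $\Omega$ has negative energy, normalized by $\|b_1\|^2-\|a_1\|^2=1$.
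- **(S2)** The resolvent $(H-\nu\sigma_3)^{-1}:\ell^2_2\to\ell^2_{-2}$ is uniformly bounded for nonreal $\nu$ near the bands.
- **(S3)** For some $N\ge2$ we have $N\Omega=E(k_*)$ with $0<k_*<\pi$, and no other harmonic lies in the closed band. The equation $H\psi=N\Omega\sigma_3\psi$ has no nonzero outgoing solution.

Fix a small exponential weight. The operator $H-N\Omega\sigma_3$, from outgoing to localized sequences, is a compact perturbation of the free operator, which is an isomorphism. By (S3) it is an isomorphism too.

The harmonics of the internal mode are the coefficients of $\mathsf u=\phi+\sum_{j=1}^Na_jz^j$ and $\mathsf v=\phi+\sum_{j=1}^Nb_jz^j$. With $D=z\partial_z$, they are determined modulo $z^{N+1}$ by
$$\Omega D\mathsf u=(1-\varepsilon T)\mathsf u-\mathsf u^2\mathsf v,\qquad -\Omega D\mathsf v=(1-\varepsilon T)\mathsf v-\mathsf v^2\mathsf u. \tag{3}$$
Order $j$ reads $(H-j\Omega\sigma_3)(a_j,b_j)=F_j$, with $F_j$ built from lower orders. We take the localized solution for $j<N$ and the outgoing one for $j=N$. Let $R^\pm$ be its tail amplitudes, and set
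$$\Gamma=N\varepsilon\sin k_*\,\big(|R^+|^2+|R^-|^2\big).$$

**Theorem 1.** *Assume (S1)–(S3) and $\Gamma>0$. Then (2) has a solution $u\in C^1(\mathbb R;\ell^2)$ such that, for some real $\gamma(t)$ and complex $z(t)$, as $t\to-\infty$,*
$$\|e^{-i\gamma}u-\phi\|=O(|z|),\qquad \|e^{-i\gamma}u-\phi-za_1-\bar zb_1\|_\infty=O(|z|^2),$$
$$|z(t)|=(1+o(1))\,\big(2(N-1)\Gamma|t|\big)^{-1/(2N-2)}. \tag{4}$$
*In particular $\phi$ is orbitally unstable: data arbitrarily close to $\phi$ in $\ell^2$ reach a fixed $\ell^\infty$ distance from $\{e^{i\theta}\phi\}$.*

Law (4) corresponds to $\frac{d}{dt}|z|^2=2\Gamma|z|^{2N}$. For $N=2$ this is the lattice form of the equation in [1]. The proof has five steps.

### Step 1: a radiating profile

By (S1) and the implicit function theorem, $\phi$ extends to a smooth family with $(1+\mu-\varepsilon T)\phi_\mu=\phi_\mu^3$. Since the Jordan chain stops, $\langle\phi,\partial_\mu\phi\rangle\ne0$. In this step $H,\Omega,a_1,b_1$ depend smoothly on the small parameter $\mu$.

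Let $p=(\mu,z)$ and $r=|z|$. We seek polynomials in $z,\bar z$, with coefficients smooth in $\mu$:

- a localized core $\Psi=\phi_\mu+za_1+\bar zb_1+\sum_{i+l\ge2}\Psi_{il}z^i\bar z^l$;
- tail amplitudes $h^\pm=z^N\sum_{l\ge0}h_l^\pm r^{2l}$;
- a complex frequency $W=\Omega+\sum_{l\ge1}W_lr^{2l}$;
- a real drift $M=\sum_{l\ge1}M_lr^{2l}$.

Let $X$ be the vector field $\dot\mu=M$, $\dot z=-iWz$. Define
$$\lambda(p)=N\,{\rm Re}\,W-\mu=E(k(p)),\qquad P_n=h^\pm e^{ik(p)d_n},\qquad B_0=(\lambda-1+\varepsilon T)P.$$
Then $B_0$ is supported on $\{0,1\}$. We require, in an exponentially weighted norm,
$$\mathcal R:=iX\Psi-(1+\mu-\varepsilon T)\Psi+B_0+\mathcal N(\Psi+P)-\mathcal N(P)=O(r^{3N}). \tag{5}$$

We solve (5) by induction on the degree $i+l<3N$. Pair the coefficient of $z^i\bar z^l$, where $j=i-l\ge0$, with the conjugate of the coefficient of $z^l\bar z^i$. This gives an equation for $(\Psi_{il},\bar\Psi_{li})$ with operator $H-j\Omega\sigma_3$ and a known localized source.

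- For $j\notin\{0,1,N\}$ the operator is invertible.
- For $j=N$ it acts on $(\Psi_{il}+h_l^\pm e^{ik(\mu,0)d_n},\bar\Psi_{li})$. The outgoing solution also determines $h_l^\pm$.
- For $j=1$ the term $W_l\sigma_3(a_1,b_1)$ appears. Solvability fixes $W_l$, because $\|a_1\|\ne\|b_1\|$.
- For $j=0$ the real part has the invertible operator $1+\mu-\varepsilon T-3\phi_\mu^2$. The operator in the imaginary part has kernel spanned by $\phi_\mu$, and the term $M_l\partial_\mu\phi_\mu$ restores solvability.

For $l=0$ and $\mu=0$ this recursion is (3). Hence $h_0^\pm=R^\pm$ at $\mu=0$.

Write $\iota={\rm Im}\,W$. We claim that
$$M=O(r^{2N}),\qquad \iota=\big(\Gamma+O(|\mu|+r)\big)r^{2N-2}. \tag{6}$$
Put $\mathcal Dv=iXv-(1+\mu-\varepsilon T)v+\mathcal N(v)$. Then $\mathcal DP=Z+B_0$ and $\mathcal D(\Psi+P)=Z+\mathcal R$, where
$$Z=i(\iota r\partial_r+M\partial_\mu)P+\mathcal N(P)=O\big((1+|n|)r^N(|\iota|+|M|)+r^{3N}\big).$$
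Take the mass density $|v|^2$ and the energy density $(1+\mu)|v|^2-\varepsilon{\rm Re}(\bar vTv)-\frac12|v|^4$. Let $Q$ and $S$ be the sums over $n$ of their values at $\Psi+P$ minus their values at $P$. Every term contains a factor of $\Psi$, so we may sum by parts:
$$XQ=2\,{\rm Im}\big[\langle\Psi+P,\mathcal R\rangle+\langle\Psi,Z\rangle-\langle P,B_0\rangle\big],$$
$$XS=MQ-2\,{\rm Re}\big[\langle\mathcal R,X(\Psi+P)\rangle+\langle Z,X\Psi\rangle-\langle B_0,XP\rangle\big].$$
Here $X\Psi=O(r)$ and ${\rm Im}\langle P,B_0\rangle=\varepsilon\sin k\,|h|^2$, with $|h|^2=|h^+|^2+|h^-|^2$.

Now average over $\arg z$, an operation that commutes with $X$. The average of $Q$ is $\|\phi_\mu\|^2+O(r^2)$. The average of $S$ is $S(\mu,0)-\Omega r^2+O(r^3)$, where $\partial_\mu S(\mu,0)=\|\phi_\mu\|^2$. The two identities become
$$|M|\lesssim r^2|\iota|+r^{2N},\qquad r^2\iota=N\varepsilon\sin k\,|h|^2+O\big(r^3|\iota|+r^2|M|+r^{2N+2}\big).$$
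This proves (6). Since $X\lambda$ is a polynomial in $r^2$, (6) also gives
$$X\lambda=O(r^{2N}),\qquad \partial_pX\lambda=O(r^{2N-1}),\qquad X^2\lambda=O(r^{4N-2}). \tag{7}$$

### Step 2: a linear estimate

We need the following bound for solutions of $i\dot w=Lw+F'+F''$, uniformly in the time interval $[0,t]$:
$$\|w\|_{L^\infty\ell^2}+\|w\|_{L^2\ell^2_{-2}}\lesssim\|w(0)\|+\|F'\|_{L^1\ell^2}+\|F''\|_{L^2\ell^2_2}. \tag{8}$$

Let $\zeta=\zeta(x)$ be the root of $\varepsilon(\zeta+\zeta^{-1})=x$ with $|\zeta|\le1$, and put $\chi_l=\zeta^{1-l}+\zeta^{3-l}+\dots+\zeta^{l-1}$. On $\{1,2,\dots\}$ with the Dirichlet condition, $(x-\varepsilon T)^{-1}$ has kernel
$$G(i,l)=\varepsilon^{-1}\zeta^{\max(i,l)}\chi_{\min(i,l)},\qquad |G(i,l)|\le\min(i,l)/\varepsilon. \tag{9}$$
It is therefore uniformly bounded from $\ell^2_2$ to $\ell^2_{-2}$. For self-adjoint $L$, such a resolvent bound implies $\|e^{-itL}w\|_{L^2\ell^2_{-2}}\lesssim\|w\|$ by Kato's theorem [13]. Duality, Minkowski's inequality and Plancherel's theorem then give (8) for $1-\varepsilon T$ on the half-line. Hence (8) holds for $L_0$, the operator $\sigma_3(1-\varepsilon T)$ with the bond $\{0,1\}$ cut.

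From now on $H$ is taken at $\mu=0$. Let $\Pi_\pm$ be the Riesz projections of $\sigma_3H$ onto the bands, and put $\Pi_c=\Pi_++\Pi_-$ and $\Pi_d=1-\Pi_c$.

Estimate (8) also holds for $L=\sigma_3H$ on ${\rm Ran}\,\Pi_c$. To see this, let $w^0$ solve the $L_0$ equation with the same data and forcing. Then $w-\Pi_cw^0$ solves the $L$ equation with zero data and the localized forcing $\Pi_c(L-L_0)w^0$. Plancherel's theorem and (S2) bound it in $L^2\ell^2_{-2}$. Treating $(L-L_0)w$ as a forcing for $L_0$ then gives the $L^\infty\ell^2$ bound.

Finally, (8) holds for $L=\sigma_3H+\mu(t)\Pi_c\sigma_3$ when $\sup|\mu|$ is small, by a device of Buslaev and Perelman [14]. Put $J=\Pi_+-\Pi_-$. The resolvent identity on contours around the bands shows that the kernel of $\sigma_3-J$ decays exponentially in both indices. So $\mu\Pi_c(\sigma_3-J)w$ is absorbed in $F''$. The remaining term $\mu Jw$ is removed by the factor $e^{iJ\int\mu}=\cos\int\mu+iJ\sin\int\mu$. This factor commutes with $\sigma_3H$ and is uniformly bounded on all three spaces.

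### Step 3: decomposition and bootstrap assumptions

Write $u=e^{i\gamma}(\Psi(p)+w)+f$, with $(w,\bar w)\in{\rm Ran}\,\Pi_c$. The radiation $f$ equals $e^{i\gamma}h^\pm(p)$ on $\{0,1\}$ and solves the *full nonlinear* equation (2) at every other site. Put
$$g=e^{-i\gamma}f,\qquad m=(m_0,m_1)=(\dot\gamma-\mu,\ \dot p-X(p)).$$
By (6), on $\{0,1\}$ we have
$$i\dot f=\lambda(p)f+O(r^{3N-2}+r^{N-1}|m|). \tag{10}$$
Let $B=e^{-i\gamma}[i\dot f-(1-\varepsilon T)f+\mathcal N(f)]$, which is supported on $\{0,1\}$. Then $u$ solves (2) exactly when
$$i\dot w=(1+\dot\gamma-\varepsilon T)w-\big[\mathcal N(\Psi+g+w)-\mathcal N(\Psi+g)\big]+m_0\Psi-im_1\cdot\partial_p\Psi-\mathcal E, \tag{11}$$
where
$$\mathcal E=\mathcal R+B-B_0+[\mathcal N(\Psi+g)-\mathcal N(g)]-[\mathcal N(\Psi+P)-\mathcal N(P)].$$
The four real directions $i\phi$ and $\partial_p\Psi(0)$ span the discrete subspace. Thus the condition $\Pi_d\dot w=0$ determines $m$ while $p,w,f$ are small. We obtain a smooth differential equation in a Banach space.

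Start from $\gamma=\mu=0$, $w=0$ and $z=\delta>0$, with $f(0)$ chosen in Step 4. Define the increasing scale
$$\rho(t)=\delta+\Gamma\int_0^tr^{2N-1}ds.$$
Suppose that on some interval $[0,t_1]$ we have $\rho\le\rho_0$ and
$$|r-\rho|+|\mu|\le\rho/2,\qquad \|f\|_\infty+\|w\|\le\rho^{N-1/4},\qquad \|m\|_{L^2(0,t)}\le\rho(t)^{2N-5/4}. \tag{12}$$
Here $\rho_0$ is small, and all constants below are independent of $\delta,\rho_0,t_1$. Since $\dot\rho\asymp\rho^{2N-1}$,
$$t-s\lesssim\rho(s)^{2-2N}\quad(0\le s\le t),\qquad \int_0^t\rho^\sigma ds\lesssim\rho(t)^{\sigma+2-2N}\quad(\sigma>2N-2). \tag{13}$$
The Cauchy–Schwarz inequality on dyadic ranges of $\rho$ also gives, for $\sigma>N-1$,
$$\|m\|_{L^2(0,t)}\lesssim\rho(t)^\sigma\ \text{for all }t\quad\Longrightarrow\quad\|m\|_{L^1(0,t)}\lesssim\rho(t)^{\sigma+1-N}. \tag{14}$$

### Step 4: the radiation stays flat

Growth takes a time of order $\rho^{2-2N}$. The bound $\|f\|\lesssim\rho$ alone therefore cannot control the cubic term. We show that $\|f\|_\infty\lesssim\rho^N$.

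*Filtering the frequency.* Define $\Lambda$ by
$$\dot\Lambda=X\lambda+\eta,\qquad \eta=\rho^{N-1}(\lambda-\Lambda),\qquad \Lambda(0)=\lambda(p(0)).$$
Then $\frac d{dt}(\lambda-\Lambda)=m_1\cdot\partial_p\lambda-\eta$, and consequently
$$\frac d{dt}\big[\rho^{N-1}(\lambda-\Lambda)^2\big]\le-\eta^2+O(|m|^2).$$
Hence $\|\eta\|_{L^2}\lesssim\rho^{2N-5/4}$ and $|\eta|\lesssim\rho^{2N-1}$. Also $|\dot\eta|\lesssim\rho^{N-1}(|m|+|\eta|)$. With (7) and (13) we get
$$|\dot\Lambda|\lesssim\rho^{2N-1},\qquad \|\ddot\Lambda\|_{L^2}+\|\dot\Lambda^2\|_{L^2}\lesssim\rho^{3N-9/4}. \tag{15}$$
Extend $\Lambda$ to $s<0$ by $\dot\Lambda(s)=\dot\Lambda(0)e^{s\delta^{2N-2}}$. Since $\dot\Lambda(0)=O(\delta^{2N})$, the bounds (15) hold on $(-\infty,t]$. By (13), $(t-s)|\dot\Lambda(s)|\lesssim\rho_0$ for all $s\le t$. Moreover $\Lambda=N\Omega+O(\rho_0)$ stays inside the band.

*The local wavenumber.* Let $E(\kappa_0(s))=\Lambda(s)$ and $v(s)=E'(\kappa_0(s))$. Set $\kappa(t,x)=\kappa_0(s)$ on the ray $x=v(s)(t-s)$, for $s\le t$. These rays cover $x\ge0$ without crossing, because $K:=-\partial_sx=v-\dot v\,(t-s)\asymp1$. Thus
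$$\kappa_t+E'(\kappa)\kappa_x=0,\qquad \kappa_x=-\dot\kappa_0/K,\qquad \kappa_{xx}=\ddot\kappa_0/K^2-\dot\kappa_0\big(2\dot v-\ddot v\,(t-s)\big)/K^3.$$
In particular $|\kappa_{xx}|\lesssim|\ddot\Lambda(s)|+\dot\Lambda(s)^2$, and (15) gives
$$\|\kappa_x\|_{L^\infty_x}\lesssim\rho^{2N-1},\qquad \|\kappa_{xx}\|_{L^2_x}+\|\kappa_x^2\|_{L^2_x}\lesssim\rho^{3N-9/4}. \tag{16}$$

*The adapted difference.* Index either half-line by $j=d_n\ge0$, and put
$$q_j=e^{i\kappa(t,j)},\qquad \xi_j=f_{j+1}-q_jf_j.$$
Choose $f_j(0)=f_0(0)e^{-j\delta^{2N-2}}\prod_{l<j}q_l(0)$. Then $\|f(0)\|\lesssim\delta$ and $\|\xi(0)\|\lesssim\delta^{2N-1}$.

For $j\ge1$, direct substitution gives
$$i\dot\xi_j-\big((1-\varepsilon T)\xi\big)_j=-i\dot q_jf_j-\varepsilon(q_{j+1}-q_j)f_{j+1}-\varepsilon(q_{j-1}-q_j)f_{j-1}-\big[\mathcal N(f_{j+1})-\mathcal N(q_jf_j)\big]. \tag{17}$$
The last bracket is $O(\|f\|_\infty^2|\xi_j|)$. In the other terms insert $f_{j+1}=q_jf_j+\xi_j$ and $f_{j-1}=(f_j-\xi_{j-1})/q_{j-1}$. The coefficient of $f_j$ becomes
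$$q_j\big(\kappa_t+2\varepsilon\sin\kappa\;\kappa_x\big)+O\Big(\int_{j-1}^{j+1}(|\kappa_{xx}|+\kappa_x^2)\,dx\Big),$$
and its first term vanishes. By (12) and (16), the right side of (17) has $\ell^2$ norm
$$O\big(\rho^{2N-1}\|\xi\|+\rho^{4N-5/2}\big). \tag{18}$$

At $j=0$ we use (10) and $\Lambda=1-\varepsilon(q_0+q_0^{-1})$. The leading terms in $f_0$ cancel, leaving
$$i\dot\xi_0=\xi_0-\varepsilon\xi_1-\varepsilon q_0\xi_0+e,\qquad |e|\lesssim\rho^{3N-2}+\rho^{N-1}|m|+\rho|\eta|.$$
Thus $\|e\|_{L^2}\lesssim\rho^{2N-1}$. The term $-\varepsilon q_0\xi_0$ is absorbing, because ${\rm Im}\,q_0$ is bounded below by a positive constant. So for some $c>0$,
$$\frac d{dt}\|\xi\|^2+c|\xi_0|^2\lesssim|e|^2+\rho^{2N-1}\|\xi\|^2+\rho^{4N-5/2}\|\xi\|.$$
Gronwall's inequality and (13) yield $\|\xi\|+\|\xi_0\|_{L^2}\lesssim\rho^{2N-1}$. Apply (8) on the half-line, with (18) as $F'$ and the boundary value $\xi_0$ as $F''$. This gives $\|\xi\|_{L^2\ell^2_{-2}}\lesssim\rho^{2N-1}$ as well.

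The mass flux satisfies $\frac d{dt}\sum_{j\ge1}|f_j|^2\le2\varepsilon|f_0|(|f_0|+|\xi_0|)$, so $\|f\|\lesssim\rho$. Since $\big||f_{j+1}|-|f_j|\big|\le|\xi_j|$,
$$\|f\|_\infty^2\le2\|f\|\,\|\xi\|\lesssim\rho^{2N}. \tag{19}$$
Finally, telescoping from $j=0$ gives
$$|g_j-P_j|\lesssim\sum_{l<j}|\xi_l|+j^2\rho^{3N-1}+j\rho|\eta|.$$
In $\mathcal E$, the difference $g-P$ occurs only with localized coefficients. Together with (5) and (10), this shows
$$\|\mathcal E\|_{L^2\ell^2_2}\lesssim\rho^{2N-1}. \tag{20}$$

### Step 5: closing the estimates

The bracket in (11) equals $2\phi^2w+\phi^2\bar w$ up to
$$O\big((\rho e^{-\beta|n|}+\|f\|_\infty^2+\|w\|^2)|w_n|\big)$$
for some $\beta>0$. Applying $\Pi_d$ to (11) gives $|m|\lesssim\rho\|w\|_{\ell^2_{-2}}+\|\mathcal E\|$.

Next apply $\Pi_c$ and (8), placing $m_0w$ and the non-localized cubic terms in $F'$. By (12)–(14), their coefficients have time integral $O(\rho^{3/2})$. Hence
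$$\|w\|_{L^\infty\ell^2}+\|w\|_{L^2\ell^2_{-2}}\lesssim\rho^{2N-1}+\rho\big(\|w\|_{L^2\ell^2_{-2}}+\|m\|_{L^2}\big)+\rho^{3/2}\|w\|_{L^\infty\ell^2}.$$
It follows that $\|w\|+\|m\|_{L^2}\lesssim\rho^{2N-1}$, and $\|m\|_{L^1}\lesssim\rho^N$ by (14). By (6), $|\dot r-\dot\rho|+|\dot\mu|\lesssim\rho^{2N}+|m|$. Therefore
$$|r-\rho|+|\mu|\lesssim\rho^2.$$
With (19), all bounds in (12) are strictly improved for a fixed small $\rho_0$. They thus persist until $\rho=\rho_0$, and
$$\frac d{dt}\rho^{2-2N}=-2(N-1)\Gamma\,(1+O(\rho)). \tag{21}$$
So $\rho$ reaches $\rho_0$ at a time $t_\delta\sim\delta^{2-2N}/(2(N-1)\Gamma)$.

We pass to the limit by compactness, as in [15]. Translate $t_\delta$ to $0$, normalize $\gamma(0)=0$, and let $\delta\to0$. The functions $u_n,z,\gamma,\rho$ are locally bounded and equicontinuous, so a subsequence converges locally uniformly for every $n$. The limit is bounded in $\ell^2$ and solves (2). Fatou's lemma preserves the estimates, and integrating (21) gives (4).

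The directions $i\phi$ and $za_1+\bar zb_1$ are linearly independent. Hence the $\ell^\infty$ distance of $u(t)$ from the orbit of $\phi$ is comparable to $|z(t)|>0$ for large negative $t$, while its $\ell^2$ distance tends to zero. This proves the instability. ∎

## Case Example 1: the twisted mode with a harmonic in the band

**Theorem 2.** *Let $0<C<1/10$, that is, $0<\varepsilon<1/12$. The twisted mode satisfies (S1) and (S2), with*
$$4\varepsilon+3\varepsilon^2<\Omega^2<4\varepsilon+12\varepsilon^2. \tag{22}$$
*For every $N\ge2$, the window $I_N=\{\varepsilon:|N\Omega-1|<2\varepsilon\}$ is open and nonempty, and (S3) holds on it. Moreover $\Gamma>0$ for all but finitely many $\varepsilon\in I_N$. At all these couplings the twisted mode is orbitally unstable, with the growth law (4).*

### Linear stability on an explicit range

The spectrum is known for sufficiently small coupling [2,3]. We need a range that contains every window.

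Impose $\phi_{1-n}=-\phi_n$ and put $y_n=\phi_{n+1}/\phi_n$ for $n\ge1$. The stationary equation becomes
$$A:=\phi_1^2=1+\varepsilon-\varepsilon y_1,\qquad y_{n-1}=\frac{\varepsilon}{1-\phi_n^2-\varepsilon y_n}\quad(n\ge2).$$
On the set $\varepsilon\le y_n\le1.02\varepsilon$ we have $\phi_n^2+\varepsilon y_n<0.015$ for $n\ge2$. The right side maps this set into itself, with Lipschitz constant below $0.03$ in $\ell^\infty$. Its fixed point is the twisted mode, which is analytic in $\varepsilon$.

Consider the parity sectors $\psi_{1-n}=s\psi_n$, $s=\pm1$. On $n\ge2$, invert $H-\nu\sigma_3$ by a Neumann series around (9). The series converges for all $\nu$, including boundary values on the bands and at their edges, because
$$\alpha:=\frac3\varepsilon\sum_{l\ge1}l\phi_{l+1}^2\le3.44\,\varepsilon<0.29.$$
The inverse has kernel $O(l)$.

Put $\zeta_\pm=\zeta(1\pm\nu)$, $\zeta_*=\max|\zeta_\pm|\le1$ and $A_s=2A+s\varepsilon-1\in[1,1+3\varepsilon]$. Eliminating the sites $n\ge2$ leaves the Schur complement
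$$\mathcal M_s(\nu)=-\begin{pmatrix}A_s+\nu+\varepsilon\zeta_-&A\\A&A_s-\nu+\varepsilon\zeta_+\end{pmatrix}-\Sigma,\qquad \|\Sigma\|\le\frac{\varepsilon\zeta_*^2\alpha}{1-\alpha}\le5\varepsilon^2\zeta_*^2.$$
Since $(1\pm\nu)\zeta_\pm=\varepsilon(1+\zeta_\pm^2)$, the explicit matrix has determinant
$$c_s-\nu^2+\varepsilon(A_s-1)(\zeta_-+\zeta_+)+\varepsilon^2(\zeta_-^2+\zeta_-\zeta_++\zeta_+^2),$$
where $c_s=A_s^2-A^2+2\varepsilon^2$. Substitution gives $|c_-|\le\varepsilon^2$ and $4\varepsilon+7\varepsilon^2\le c_+\le4\varepsilon+8\varepsilon^2$. The explicit matrix has trace norm at most $2.67+2|\nu|$. Therefore
$$|\det\mathcal M_s-(c_s-\nu^2)|\le\varepsilon^2\big[6\zeta_*+(17+10|\nu|)\zeta_*^2\big]. \tag{23}$$

For $|\nu|\ge0.8$ the right side is at most $(23+10|\nu|)/144$. This is less than $|\nu|^2-0.42$, whereas $|c_s|<0.39$. So $\det\mathcal M_s$ stays away from zero there, up to and on the bands. This proves (S2) and excludes nonzero outgoing solutions of the homogeneous problem.

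By Rouché's theorem, each determinant has exactly two zeros in $|\nu|<0.8$. The zeros are the eigenvalues, counted with algebraic multiplicity, and both determinants are even in $\nu$. For $s=-1$ the gauge symmetry gives a double zero at the origin. The kernel is one-dimensional since $\mathcal M_-(0)\ne0$.

For $s=1$ and $0\le\nu\le2/3$ we have $\zeta_*\le2-\sqrt3$. The right side of (23) is then below $3.4\varepsilon^2$. Hence $\det\mathcal M_+$ passes from positive to negative between the two bounds in (22), which locates $\Omega$.

The trace of the real symmetric matrix $\mathcal M_+(\Omega)$ is negative. Its vanishing eigenvalue therefore has positive derivative in $\nu$. Differentiating the Schur complement shows that this derivative is a positive multiple of $\|b_1\|^2-\|a_1\|^2$. This proves (S1).

By (22), $N\Omega\to0$ as $\varepsilon\to0$, and $N\Omega>1+2\varepsilon$ near $\varepsilon=1/12$. So $I_N$ is nonempty and has compact closure in $(0,1/12)$. Since $\Omega>4\varepsilon$, the band contains at most one harmonic. This proves (S3).

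### Continuation out of the window

Let $\varepsilon_N=\sup I_N$. For $\varepsilon\le\varepsilon_N$, (22) gives
$$(N-1)\Omega(\varepsilon)\le(1+\tfrac32\varepsilon_N)(1+2\varepsilon_N-2\sqrt{\varepsilon_N})<1-2\varepsilon_N.$$
Thus all lower harmonics stay below the band on an open interval $\mathcal I\supset(0,\varepsilon_N]$.

We can therefore solve (3) on all of $\mathcal I$, using the resolvent at $N\Omega+i0$ in the last step. The resulting $(a_N,b_N)$ is bounded, and $\mathsf u_{1-n}(z)=-\mathsf u_n(-z)$, and likewise for $\mathsf v$. Let $\zeta=\zeta(1-N\Omega-i0)$, and let $\Phi_l$ be the coefficient of $z^N$ in $\mathsf u^2\mathsf v$ at site $l+1$. Formula (9) gives
$$a_{N,i+1}=R\zeta^i-\varepsilon^{-1}\sum_{l>i}\chi_{l-i}\Phi_l,\qquad R=a_{N,1}+\varepsilon^{-1}\sum_{l\ge1}\chi_l\Phi_l. \tag{24}$$
On $I_N$ we have $|R^\pm|=|R|$. We now check that these sums converge throughout $\mathcal I$, and that $R=0$ is an analytic condition even across the band edges.

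Work near a fixed point of $\mathcal I$. Let $\mathcal H_\tau$ be the space with norm $\|\tau^{-|n|}\psi\|$, and let $\tau_0=\zeta(1)$ at that point. The harmonics of order $j<N$, including $a_0=b_0=\phi$, are analytic in $\varepsilon$ with values in some $\mathcal H_\tau$, $\tau<1$.

In the equation for $b_j$, the operator $1+j\Omega-\varepsilon T$ is invertible on $\mathcal H_\tau$ for $\tau_0<\tau\le1$. Each term of its source $\mathsf v^2\mathsf u$ contains two factors $b_i$ with $i\le j$. Repeatedly squaring the decay rate shows that $b_j$ is analytic in every such $\mathcal H_\tau$.

Each term of $F_N$ contains a factor $b_j$ and two further localized factors. Hence $F_N$ and $\phi^2$ are analytic in some $\mathcal H_\tau$ with
$$\zeta(1+N\Omega)<\tau<\tau_0<|\zeta|.$$
The last inequality holds because $0<N\Omega<2$. The sums in (24) therefore converge, and both $b_N$ and the remainder in (24) lie in $\mathcal H_\tau$. Any solution in $\mathcal H_\tau$ coincides with the one given by the resolvent, so
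$$R=0\iff F_N\in(H-N\Omega\sigma_3)\mathcal H_\tau.$$

On $\mathcal H_\tau$ the operator $\mathcal A=H-N\Omega\sigma_3$ is Fredholm, since no characteristic root at infinity has modulus $\tau$. It is injective, since $N\Omega$ is not an eigenvalue. So it has a local analytic left inverse $\mathcal A^\sharp$. The zeros of $R$ are then the zeros of the analytic function $(1-\mathcal A\mathcal A^\sharp)F_N$. Consequently either $R\equiv0$ on $\mathcal I$, or its zeros have no accumulation point in $\mathcal I$.

### The anti-continuum limit

We exclude $R\equiv0$ by letting $\varepsilon\to0$ with $N$ fixed. Rescaling the eigenvector multiplies $R$ by a nonzero constant, so we may change its normalization.

Put $U=\mathsf u_1$, $V=\mathsf v_1$, $U^-(z)=U(-z)$ and $V^-(z)=V(-z)$. Define $Y$ by $UV=1-\Omega Y$. At site $1$, (3) gives
$$DU=YU+\frac\varepsilon\Omega(U^--\mathsf u_2),\qquad DY=\frac\varepsilon{\Omega^2}\big[U(V^--\mathsf v_2)-V(U^--\mathsf u_2)\big].$$
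Here $\varepsilon/\Omega\to0$ and $\varepsilon/\Omega^2\to1/4$. The constant terms satisfy $U_0,V_0\to1$ and $Y_0\to0$.

We show by induction on $j\le N$ that the coefficients $U_j,V_j,Y_j$ converge, and that $|a_{j,n}|+|b_{j,n}|\lesssim(2\varepsilon)^{n-1}$ for $n\ge1$. Since $j\Omega\to0$, a Neumann series on $n\ge2$, in the sup norm with weight $(2\varepsilon)^{1-n}$, gives
$$|a_{j,n}|+|b_{j,n}|\lesssim(2\varepsilon)^{n-1}(1+|U_j|+|V_j|).$$
The term $1$ is absent for $j=1$. The three equations at order $j$ then determine
$$U_j+V_j,\qquad jU_j-Y_j,\qquad jY_j-\tfrac14\big(1-(-1)^j\big)(U_j-V_j)$$
in terms of convergent lower-order quantities, up to $o(1)(|U_j|+|V_j|+|Y_j|)$.

For $j=1$ the system is homogeneous. Its first two equations allow the normalization $U_1=2$ and give $V_1\to-2$, $Y_1\to2$. For $j\ge2$ the limiting determinant has absolute value $j^2$ or $j^2-1$. It is nonzero, so the induction closes.

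The limit is thus the unique series with $U=1+2z+\cdots$ that solves
$$UV=1,\qquad DU=YU,\qquad DY=\tfrac14\big(U/U^--U^-/U\big).$$
Substitution verifies that the solution is
$$U=\frac{1+z}{1-z}=1+2z+2z^2+\cdots,\qquad Y=\frac{2z}{1-z^2}.$$
In particular $a_{N,1}\to2$ for *every* $N$.

In (24) we have $\Phi_l=O((2\varepsilon)^{3l})$ and $|\chi_l|\le l\varepsilon^{1-l}$. The sum contributes $O(\varepsilon^2)$, so $R\to2$. Hence $R$ has only finitely many zeros in the compact set $\overline{I_N}\subset\mathcal I$. Theorem 1 applies at all other points of $I_N$. ∎

By (22), the couplings $C=0.07$ and $C=0.01$ simulated in [1] lie in $I_2$ and $I_5$. The escape times in these windows scale as $\delta^{-2}$ and $\delta^{-8}$. This is consistent with the report in [1] that growth was visible only in the first case.

## Case Example 2: the twisted mode with no harmonic in the band

By (22), the condition $|N\Omega-1|\le2\varepsilon$ forces $\varepsilon=1/(4N^2)+O(N^{-4})$. The windows therefore occupy a fraction $O(\sqrt{\varepsilon_0})$ of an interval $(0,\varepsilon_0)$. Elsewhere the radiation mechanism is absent. Solutions of the following kind are known from [16,17], and we include the short argument to complete the picture.

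**Proposition 3.** *Suppose $0<\varepsilon<1/12$ and no harmonic of $\Omega$ lies in the closed band. Then for every small $r$, equation (2) has a time-periodic solution*
$$u=\phi+r\big(e^{-i\Omega_rt}a_1+e^{i\Omega_rt}b_1\big)+O_{\ell^2}(r^2),\qquad \Omega_r\to\Omega\ \text{ as }r\to0.$$

*Proof.* Consider the map $(\omega,u)\mapsto i\omega\partial_\theta u-(1-\varepsilon T)u+\mathcal N(u)$ from $\mathbb R\times H^2(\mathbb T;\ell^2)$ to $H^1(\mathbb T;\ell^2)$, restricted to functions with real Fourier coefficients. It vanishes at $(\omega,\phi)$ for all $\omega$.

At $\omega=\Omega$ its linearization splits, up to sign, into $1-\varepsilon T-3\phi^2$ and the blocks $H-j\Omega\sigma_3$, $j\ge1$. All are invertible except the block $j=1$, and the inverses are $O(1/j)$. So the linearization has index zero and a one-dimensional kernel. Differentiating it in $\omega$ sends the kernel outside the range, because $\|a_1\|\ne\|b_1\|$. Under these conditions the Crandall–Rabinowitz theorem [18] gives a smooth branch of solutions tangent to the kernel. ∎

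## Conclusions

The instability proposed in [1] occurs for the twisted mode of the cubic lattice through harmonics of every order. Its growth law holds for exact solutions, and the spectral conditions and the golden rule are proved rather than assumed. Negative energy alone does not force the internal mode to grow, since for most small couplings it oscillates forever.

Several questions remain. We have not shown that the finite exceptional sets are empty, so Theorem 2 does not certify an individually specified coupling. Law (4) is proved for the solutions constructed here, not for every perturbation. Proposition 3 does not decide orbital stability between the windows. The double-well and vortex examples of [1] are not covered, and it would be interesting to adapt the continuation argument to them.
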